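\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\ind}{\mathbf 1}

\title[Collapse of prudent and weakly prudent walks]{Collapse transition of interacting prudent and weakly prudent walks in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the interacting self-avoiding walk (ISAW) on $\Z^d$, $d\ge2$, with a reward $\beta$ for each pair of adjacent parallel steps and a penalty $\lambda r^{-s}$ whenever a step points towards a previously visited site at distance $r$. For $\lambda=\infty$ this is the interacting prudent walk, whose collapse transition was established by P\'etr\'elis and Torri in dimension two. For $\lambda<\infty$ every self-avoiding path is allowed.

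We prove that, in every dimension, for every $\lambda>0$ and every $s<2$, the free energy is exactly linear at low temperature and is therefore non-analytic. This covers the three-dimensional prudent walk, as well as arbitrarily small summable perturbations of ISAW. The threshold $s=2$ is sharp, and the critical point is asymptotic to $\log(1/\lambda)/((2-s)(4d-6))$ as $\lambda\to0$. At low temperature the polymer is close to a cube filled with parallel stretches. For $s<1$, and for prudent walks, it is not compact whenever the free energy exceeds its linear value.
\end{abstract}

\maketitle

\section{Introduction}

A polymer in a poor solvent is expected to turn from a coil into a compact globule when the temperature is lowered, and its free energy is expected to be singular at the transition. The proofs of such a singularity for self-avoiding paths have relied on a one-dimensional structure. A partially directed path is a sequence of stretches. A planar prudent path, that is, a path which never steps towards a site it has visited, always ends on the boundary of its bounding rectangle, and is therefore a sequence of partially directed blocks. This decomposition allowed P\'etr\'elis and Torri \cite{PT} to prove a collapse transition for the planar \emph{interacting prudent self-avoiding walk} (IPSAW). It has no analogue in dimension three, and it is lost in the plane as soon as imprudent steps are tolerated.

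The present paper identifies a mechanism for the transition that needs no such structure. Consider a finite imperfection inside a crystal of parallel stretches. By comparing the times at which the path enters and leaves it, we show that one stretch must run towards an older stretch on the same line. A prudent crystal therefore has no isolated imperfection, and in a weakly prudent crystal each imperfection is tied to the surface. This yields the transition in all dimensions and under an arbitrarily weak prudence penalty.

\subsection*{Organization of the paper}
Section \ref{s:model} contains the model and the results. Section \ref{s:disc} compares them with earlier work and lists what remains open. In Section \ref{s:dec} we split a self-avoiding path into crystalline regions and bad sites. The four theorems are proven in Sections \ref{s:p1}--\ref{s:p4}.

\section{The interacting weakly prudent walk}\label{s:model}

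\subsection{Description of the models}
Fix $d\ge2$. Let $\Omega_L$ be the set of nearest-neighbor self-avoiding paths $w=(w_0,\dots,w_L)$ in $\Z^d$ with $w_0=0$. We write $V=V(w)$ for the set of sites of $w$ and $E=E(w)$ for its set of unoriented edges. Two edges are \emph{facing} if they are opposite sides of a unit square. As in \cite{PT}, the Hamiltonian $H(w)$ is the number of unordered facing pairs in $E$. For $s\ge0$, the imprudence of $w$ is
\begin{equation}\label{e:Pi}
\Pi(w)=\sum_{t=1}^L\sum_{k\ge1}k^{-s}\,\ind\big\{w_t+k(w_t-w_{t-1})\in\{w_0,\dots,w_{t-1}\}\big\}.
\end{equation}
For $\beta\ge0$ and $\lambda\in[0,\infty]$, with the convention $\infty\cdot0=0$, we set
\[
Z_L=\sum_{w\in\Omega_L}e^{\beta H(w)-\lambda\Pi(w)},\qquad P_L(w)=\frac{e^{\beta H(w)-\lambda\Pi(w)}}{Z_L}.
\]
A path is prudent if and only if $\Pi(w)=0$. Thus $\lambda=\infty$ gives IPSAW, whatever $s$ is, and $\lambda=0$ gives ISAW as defined in \cite{PT}. The lower and upper free energies are
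\[
\underline F(\beta)=\liminf_{L\to\infty}\frac1L\log Z_L,\qquad \overline F(\beta)=\limsup_{L\to\infty}\frac1L\log Z_L.
\]
Throughout, $\alpha=(d-1)/d$, and $C,C_1,C_2$ denote positive constants that depend only on $d$ and $s$.

\subsection{Main results}
The first theorem establishes the transition.

\begin{theorem}\label{t:1}
Let $d\ge2$, $s\in[0,2)$ and $\lambda\in(0,\infty]$. For each $F\in\{\underline F,\overline F\}$ there is a $\beta_c\in(0,\infty)$ such that
\[
F(\beta)>(d-1)\beta\quad\text{for }\beta<\beta_c,\qquad F(\beta)=(d-1)\beta\quad\text{for }\beta\ge\beta_c.
\]
In particular, $F$ is not analytic at $\beta_c$.
\end{theorem}

We denote the two critical points by $\underline\beta_c\le\overline\beta_c$, and we say that the free energy is \emph{saturated} when it equals $(d-1)\beta$. The next theorem locates the transition and shows that the exponent $2$ cannot be increased. For $s<2$, put
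\[
\ell=1+\lambda^{-1/(2-s)}.
\]

\begin{theorem}\label{t:2}
Let $d\ge2$.
\begin{enumerate}
\item If $s\in[0,2)$ and $\lambda\in(0,\infty]$, then
\begin{equation}\label{e:crit}
\frac{\log\ell-\log(1+\log\ell)}{4d-6}-C\ \le\ \underline\beta_c\ \le\ \overline\beta_c\ \le\ \beta_*:=\frac{\log\ell}{4d-6}+C.
\end{equation}
\item If $s>2$ and $\lambda<\infty$, or if $\lambda=0$, then $\underline F(\beta)>(d-1)\beta$ for every $\beta\ge0$.
\end{enumerate}
\end{theorem}

We turn to the geometry of the path. We call $w\in\Omega_L$ \emph{$(K,\varepsilon)$-compact} if all but at most $\varepsilon L$ of its sites can be covered by $K$ cubes of side $\lceil L^{1/d}\rceil$. All cubes are parallel to the axes. The constant in $\beta_*$ is taken large enough for Proposition \ref{p:area} below.

\begin{theorem}\label{t:3}
Let $d\ge2$, $s\in[0,2)$, $\lambda\in(0,\infty]$ and $\beta>\beta_*$. As $L\to\infty$, the following hold.
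\begin{enumerate}
\item The correction to the partition function is of surface order:
\[
-d\beta-o(1)\le \frac{\log Z_L-(d-1)\beta L}{L^{\alpha}}\le-d(\beta-\beta_*)+o(1).
\]
\item For every $\varepsilon>0$ there is a $K$ such that $P_L(w\text{ is $(K,\varepsilon)$-compact})\to1$.
\item Suppose that $\tau:=\beta_*/\beta\le1/2$. With $P_L$-probability tending to $1$, the set $V+[0,1]^d$ differs from a cube by a volume at most $C\sqrt\tau\,L$, and all but at most $7d\tau L$ steps are parallel to one axis.
\end{enumerate}
\end{theorem}

When the penalty decays slowly, compactness fails all the way up to $\underline\beta_c$.

\begin{theorem}\label{t:4}
Let $d\ge2$. Suppose that $\lambda=\infty$, or that $\lambda>0$ and $s<1$. For every $\beta<\underline\beta_c$ there is an $\varepsilon>0$ such that, for every $K$ and all large $L$,
\[
P_L\big(w\text{ is $(K,\varepsilon)$-compact}\big)\le e^{-\varepsilon L}.
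\]
In particular, $L^{-1/d}\operatorname{diam}V\to\infty$ in probability.
\end{theorem}

\section{Discussion}\label{s:disc}

\subsection{Background}
The planar partially directed model goes back to \cite{ZL}. Its critical point was computed in \cite{BGW}, and a random walk representation \cite{NP} led to a detailed description of its collapsed phase \cite{CNP}. The case $d=2$, $\lambda=\infty$ of Theorem \ref{t:1} is \cite[Theorem 2.2]{PT}, and $\underline F=\overline F$ is also proven there. The case $d=2$, $\lambda=0$ of Theorem \ref{t:2}(2) is \cite[Theorem 2.3]{PT}.

In dimension three, the closest work is that of den Hollander and P\'etr\'elis \cite{dHP}. Their paths visit parallel planes one after the other and are partially directed in each plane, so they form a subclass of the prudent paths. Their interaction between planes is a site interaction and differs from ours. They prove a collapse transition and also obtain a variational formula and results on its order, which we do not.

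For $s=0$, the penalty \eqref{e:Pi} is the one defining the weakly prudent walk of Heydenreich, Taggi and Torri \cite{HTT}, except that we keep strict self-avoidance. That paper has no attraction and concerns diffusivity in high dimension. Self-avoiding walks with a weak attraction are studied in \cite{U,HH}. For random walks without self-avoidance, penalized by the boundary of their range, condensation and shape theorems are proven in \cite{BY,BP}.

\subsection{Discussion of the results}
The results of \cite{PT} leave a gap between IPSAW, which saturates, and ISAW, which does not. Theorems \ref{t:1} and \ref{t:2} show that the whole interval $\lambda\in(0,\infty]$ behaves like IPSAW when $s<2$. For $1<s<2$ we have $0\le\Pi\le\zeta(s)L$, so the free energies are within $\lambda\zeta(s)$ of those of ISAW, uniformly in $\beta$. A summable perturbation of arbitrarily small norm is thus enough to produce saturation.

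It is asked in \cite[Section 3.3]{PT} whether collapsed prudent paths fold back and forth or wind around their range. Theorem \ref{t:3}(3) shows that they fold when $\beta$ is large. Theorem \ref{t:4} involves no small parameter. It follows from a deterministic fact, Proposition \ref{p:turns}: a prudent path has only $o(N^d)$ turns in a cube of side $N$.

The proof of Theorem \ref{t:1} is a Peierls argument whose main input is Lemma \ref{l:rigid}. The way we group imperfections is inspired by the contours of Fr\"ohlich and Spencer \cite{FS} for the long-range Ising chain, where the exponent $2$ is also critical. Producing entropy by inserting local defects in a folded path, as in Section \ref{s:p2}, is the idea of \cite[Section 7]{PT} and, for semiflexible chains, of \cite{GG}.

\subsection{Open problems}
\begin{enumerate}
\item We do not prove a transition for ISAW itself. By \eqref{e:crit}, our critical point goes to infinity as $\lambda\to0$, so it does not approximate the $\theta$-point. For $s\ge1$ and $\lambda<\infty$ we do not claim that the unsaturated phase is non-compact.
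\item We do not prove that $\underline F=\overline F$ below $\overline\beta_c$, nor that $\underline\beta_c=\overline\beta_c$. The geometry for $\beta\in[\underline\beta_c,\beta_*]$ and the order of the transition are also left open.
\item The borderline case $s=2$ is not treated.
\end{enumerate}

\section{Decomposition of a self-avoiding path}\label{s:dec}

The words adjacent, connected and component refer to the nearest-neighbor graph. Two sites are $*$-adjacent if their sup-distance is $1$. For a finite $X\subset\Z^d$, let $\partial X$ be the set of edges with exactly one end in $X$, and let $\pi_jX$ be the projection of $X$ along $e_j$. The Loomis--Whitney inequality \cite{LW}, $|X|^{d-1}\le\prod_j|\pi_jX|$, gives
\begin{equation}\label{e:LW}
\tfrac12|\partial X|\ge\sum_{j=1}^d|\pi_jX|\ge d\,|X|^{(d-1)/d}.
\end{equation}
A \emph{stretch} is a maximal straight piece of $w$, and a \emph{turn} is a site where two stretches meet.

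\subsection{Defects}
A \emph{defect} of an edge set $A$ is a facing pair with exactly one edge in $A$. Let $D(A)$ be the number of defects, so that $D(A\triangle A')\le D(A)+D(A')$. A finite edge set is determined by its defects. We write $D=D(w)=D(E)$. Each edge faces $2(d-1)$ others, so $H=(d-1)L-D/2$ and
\begin{equation}\label{e:Zt}
\widetilde Z_L:=e^{-(d-1)\beta L}Z_L=\sum_{w\in\Omega_L}e^{-\beta D(w)/2-\lambda\Pi(w)}.
\end{equation}
A \emph{$j$-ladder} is a maximal sequence $f,f+e_j,\dots,f+ke_j$, $k\ge0$, of edges of $E$ not parallel to $e_j$. Defects correspond bijectively to ends of ladders. If $n_j$ is the number of $j$-ladders, then
\begin{equation}\label{e:lad}
D=2(n_1+\dots+n_d).
\end{equation}

\begin{lemma}\label{l:iso}
Every $w\in\Omega_L$ satisfies $D\ge|\partial V|-2d\ge2d(L^\alpha-1)$.
\end{lemma}

\begin{proof}
Split $V$ into maximal segments parallel to $e_j$. Each $j$-ladder joins two segments, and the resulting graph is connected because $w$ is. So there are at most $n_j+1$ segments, and each accounts for two edges of $\partial V$ parallel to $e_j$. Sum over $j$ and use \eqref{e:LW} and \eqref{e:lad}.
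\end{proof}

The \emph{serpentine} of $\{1,\dots,N\}^d$ is defined by induction on $d$. For $d=1$ it is straight. In dimension $d$ it runs through the layers $x_d=1,\dots,N$ in this order, following the $(d-1)$-dimensional serpentine alternately forwards and backwards.

\begin{lemma}\label{l:serp}
Every initial piece of the serpentine is prudent and has $D\le2d(N^{d-1}+N^{d-2})$.
\end{lemma}

\begin{proof}
The sites with given coordinates $x_{j+1},\dots,x_d$ are visited in one time interval, during which $x_j$ is monotone. Hence steps parallel to $e_j$ are prudent, and truncating the path does not split any $j$-ladder. In the full serpentine, the edges parallel to $e_1,\dots,e_{j-1}$ form $j$-ladders of $N$ edges each, and only $N^{d-j}-1$ edges are parallel to $e_{j+1},\dots,e_d$. Thus $n_1\le N^{d-1}$ and $n_j\le N^{d-1}+N^{d-2}$ for $j\ge2$.
\end{proof}

\subsection{Good and bad sites}
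Let $\cC_i$ be the set of all edges parallel to $e_i$, and let $\cC_0=\emptyset$. The \emph{cell} of a site $x$ is the set of edges with both ends in $x+\{-1,0,1\}^d$.

\begin{definition}
A site has \emph{type} $i\in\{0,\dots,d\}$ if $E$ and $\cC_i$ agree on its cell. A site is \emph{good} if it has a type, and \emph{bad} otherwise. The set of bad sites is $\cB$.
\end{definition}

Two $*$-adjacent good sites have the same type. The endpoints $w_0,w_L$, the turns, and the four corners of any defect are bad. For an edge $f$, let $Y(f)$ be the set of sites whose cell contains $f$. It is connected and contains both ends of $f$. If $f\in E\triangle\cC_i$, then $Y(f)$ contains no site of type $i$.

\begin{lemma}\label{l:bad}
We have $|\cB|\le5^d(D+2)$.
\end{lemma}

\begin{proof}
It suffices to show that $x$ is good if $Q=x+\{-2,\dots,2\}^d$ contains neither a defect nor an endpoint. Call a \emph{slice} the set of edges of $Q$ parallel to some $e_i$ between two given consecutive levels of $x_i$. Since there is no defect, each slice is contained in $E$ or disjoint from $E$. Two slices of different directions contain a $4$-cycle, so at most one direction occurs. As no site of $Q$ has degree one, either all four slices of that direction lie in $E$ or none does.
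\end{proof}

We use the following standard fact; see Tim\'ar \cite[Lemma 2]{T}.

\begin{lemma}\label{l:top}
Let $R\subset\Z^d$ be connected and let $J$ be a component of $\Z^d\setminus R$. The set $b(J)$ of sites of $J$ adjacent to $R$ is $*$-connected.
\end{lemma}

The constant $4d-6$ in \eqref{e:crit} comes from the next lemma.

\begin{lemma}\label{l:comp}
The set $\cB$ has at most $2+D/(8d-12)$ components.
\end{lemma}

\begin{proof}
The corners of a defect lie in a single component of $\cB$. We show that a component $B$ containing no endpoint carries at least $8d-12$ defects.

For each component $J$ of $\Z^d\setminus B$, the sites of $b(J)$ are good and, by Lemma \ref{l:top}, share a type $t(J)$. Let $E_B$ agree with $E$ on the edges with an end in $B$, and with $\cC_{t(J)}$ on the edges with an end in $J$. These prescriptions are compatible, and all degrees in $E_B$ are even. Moreover $E_B$ agrees with $E$ on every edge having an end in $B$ or adjacent to $B$, hence on every unit square that meets $B$. So the defects of $E_B$ are exactly the defects of $E$ located in $B$.

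Let $t=t(J)$ for the infinite component $J$, and let $A=E_B\triangle\cC_t$. This set is finite, has even degrees, and has the same defects as $E_B$. Suppose it were empty. Then all sites adjacent to $B$ would have type $t$. Choose $x\in B$ and $f\in E\triangle\cC_t$ in the cell of $x$. The connected set $Y(f)$ would be contained in $B$, giving $f\in A$, a contradiction.

Hence $A$ contains a cycle, and so it uses at least two directions. For each such direction $e_i$, some hyperplane $\{x_i=c+\frac12\}$ is crossed by a positive even number of edges of $A$. These edges form a subset of $\Z^{d-1}$ with at least two points. Two distinct points have the same projection along at most one axis, so this subset has at least $2(2(d-1)-1)=4d-6$ boundary edges. Each of them corresponds to a defect.
\end{proof}

\subsection{Imperfections force imprudent stretches}

\begin{lemma}\label{l:rigid}
Let $i\ge1$ and let $U\subset\Z^d$ be finite with $w_0,w_L\notin U$. Suppose that every edge of $\partial U$ has an end of type $i$, and that some edge of $E\triangle\cC_i$ has both ends in $U$. Then $U$ has a maximal segment $S$ parallel to $e_i$ with the following property: of the two edges of $\partial U$ that prolong $S$, the one traversed last by $w$ is traversed towards $S$.
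\end{lemma}

\begin{proof}
Split $U$ into $n$ maximal segments parallel to $e_i$. The edges of $E\cap\partial U$ are exactly the $2n$ edges that prolong these segments. Since $w$ starts and ends outside $U$, it enters $U$ at times $a_k$ and leaves at times $b_k$, where
\[
a_1<b_1<a_2<\dots<a_n<b_n.
\]
Suppose that, for every segment, the later of its two edges is an exit. This accounts for all $n$ exits, so the earlier edge is always an entry. The segments therefore pair each $a_k$ with some $b_{\sigma(k)}>a_k$, where $\sigma$ is a permutation. Then $\sigma(k)\ge k$ for all $k$, so $\sigma$ is the identity.

Thus the $k$-th visit to $U$ enters at one end of a segment $S_k$ and leaves at its other end. It covers at least $|S_k|$ sites of $U$, with equality only if it is straight. The visits are disjoint and $\sum_k|S_k|=|U|$, so they are all straight. Then $E$ agrees with $\cC_i$ inside $U$, a contradiction.
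\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:p1}

The theorem follows from a bound showing that the entropy is at most proportional to the number of defects.

\begin{proposition}\label{p:area}
Let $s\in[0,2)$ and $\lambda\in(0,\infty]$. If the constant $C$ in the definition of $\beta_*$ is large enough, then for all large $L$ and all $k$,
\[
\sum_{w\in\Omega_L:\,D(w)=k}e^{-\lambda\Pi(w)}\le e^{\beta_*k/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:1}]
Since $0\le D\le2(d-1)L$, formula \eqref{e:Zt} shows that $F(\beta)-(d-1)\beta$ is non-increasing and Lipschitz. It is non-negative by Lemma \ref{l:serp}. It is at least $\log d$ at $\beta=0$, because paths with steps in $\{e_1,\dots,e_d\}$ are prudent. It vanishes for $\beta>\beta_*$ by Proposition \ref{p:area}. This proves the theorem, together with the bound $\overline\beta_c\le\beta_*$.
\end{proof}

To prove the proposition, fix a path $w$ with $\lambda\Pi(w)<\infty$ and put $m=|\cB|$. We shall tie all bad sites to the endpoints of $w$ by links whose lengths are controlled by $m$ and $\Pi$.

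\subsection*{Step 1: regions, holes and rods}
A \emph{region} is a component $R$ of the set of good sites. Its sites share one type. Exactly one region is infinite; it has type $0$ and a finite complement. For every component $J$ of $\Z^d\setminus R$, the set $b(J)$ consists of bad sites and is $*$-connected. A site is adjacent to at most $2d$ regions, so
\begin{equation}\label{e:sumb}
\sum_{R}\sum_J|b(J)|\le2dm.
\end{equation}
A finite $J$ is called a \emph{hole} of $R$. Its extreme sites in each coordinate direction belong to $b(J)$, so it spans at most $|b(J)|$ levels of each coordinate.

If $R$ has type $i$, every hole $J$ contains both ends of some edge of $E\triangle\cC_i$. Indeed, take such an edge $f$ in the cell of a site of $b(J)$. Then $Y(f)$ avoids $R$, and so $Y(f)\subset J$.

We call $J$ \emph{anchored} if it is infinite or contains an endpoint of $w$. If $R$ has type $0$, the path avoids $R$ and meets each hole, so every $J$ is anchored.

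If $R$ has type $i\ge1$, a \emph{rod} is a maximal segment of $R$ parallel to $e_i$. It is flanked on its line by two bad sites, each belonging to some $b(J)$. The path runs straight through the rod from one flanking site to the other.

\subsection*{Step 2: the merging procedure}
Fix a region $R$ of type $i\ge1$. We group the components of $\Z^d\setminus R$ into clusters, starting from singletons. A cluster is \emph{free} if none of its members is anchored. The \emph{width} of a free cluster is $1+\max x_i-\min x_i$, the extrema being taken over the sites of its holes.

As long as there is a free cluster, choose one of minimal width $\delta$. Let $U$ be the union of its holes and of all rods of $R$ whose two flanking sites lie in these holes. Every edge of $\partial U$ has an end in $R$, and $U$ contains no endpoint. By Step 1, Lemma \ref{l:rigid} applies and gives a segment $S$.

The two extreme sites of $S$ lie in holes of the cluster, so $|S|\le\delta$. The segment is prolonged on its two sides by rods $\rho$ and $\rho'$ that are not in $U$. Each of them therefore leads to another cluster. Let $r$ be the number of sites of the shorter one. We \emph{select} this rod and merge the two clusters that it joins. The procedure stops when no free cluster is left.

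By Lemma \ref{l:rigid}, the path runs through one of $\rho,\rho'$ towards the other, after having visited the other. Keeping in each rod the $r$ sites closest to $S$, we see that this pair of rods contributes at least
\begin{equation}\label{e:pen}
r^2(\delta+2r)^{-s}
\end{equation}
to $\Pi$. No pair is used twice, since a selected rod has both flanking sites in one cluster from then on. Rods are disjoint, so the contributions \eqref{e:pen} add up over all mergers in all regions. In particular, there is no merger if $\lambda=\infty$.

\subsection*{Step 3: the lengths of the selected rods}
Let $\theta=\min\{\frac12,2-s\}$, and let $\Phi$ be the sum of $(\text{width})^\theta$ over the free clusters of all regions. Initially $\Phi\le2dm$ by \eqref{e:sumb}. Call a merger \emph{short} if $r\le\delta$, and \emph{long} otherwise.

If the other cluster is not free, $\Phi$ decreases by $\delta^\theta$. If it is free, its width is some $\delta'\ge\delta$, and the merged cluster has width at most $\delta+r+\delta'$. A long merger therefore increases $\Phi$ by at most $r^\theta$. For a short merger between free clusters, concavity shows that the change of $\Phi$ is at most
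\[
(\delta'+2\delta)^\theta-(\delta')^\theta-\delta^\theta\le(3^\theta-2)\delta^\theta\le-\tfrac14r^\theta.
\]
So every short merger decreases $\Phi$ by at least $r^\theta/4$. Since $\Phi\ge0$,
\[
\sum_{\text{all mergers}}r^\theta\le8dm+5\sum_{\text{long mergers}}r^\theta.
\]
Suppose $\lambda<\infty$. By \eqref{e:pen}, a long merger contributes at least $r^{2-s}/9$ to $\Pi$. Also $(r/\ell)^\theta\le1+\lambda r^{2-s}$, and there are at most $2dm$ mergers. As $\ell\ge1$, we obtain
\begin{equation}\label{e:rods}
\sum_{\text{all mergers}}(r/\ell)^\theta\le18dm+45\lambda\Pi.
\end{equation}
This holds trivially for $\lambda=\infty$.

\subsection*{Step 4: a graph on the bad sites}
Join $*$-adjacent bad sites by \emph{bonds}. Add a \emph{link} between the two flanking sites of each selected rod; its length is $r+1\le2r$. For each hole $J$ of each region and each endpoint $p\in J$, add also a link from $p$ to the last site of $J$ on the half-line $\{p+ne_1:n\ge0\}$, unless that site is $p$. That site lies in $b(J)$, and the link has length at most $|b(J)|$. All links are parallel to an axis. By \eqref{e:sumb} and \eqref{e:rods}, their lengths $|l|$ satisfy $\sum_l(|l|/\ell)^\theta\le90(dm+\lambda\Pi)$, that is,
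\begin{equation}\label{e:links}
e^{-\lambda\Pi}\le e^{dm}\prod_{\text{links }l}\exp\Big(-\tfrac1{90}(|l|/\ell)^\theta\Big).
\end{equation}

We claim that every component $\mathcal K$ of this graph contains an endpoint. Suppose not, and choose $x\in\mathcal K$ with maximal first coordinate. The site $y=x+e_1$ is good. Let $R$ be its region, so that $x\in b(J)$ for a component $J$ of $\Z^d\setminus R$. By Steps 1 and 2, $\mathcal K$ contains $b(J')$ for some anchored component $J'$ of $\Z^d\setminus R$. If $J'$ is a hole, then $\mathcal K$ contains an endpoint. Otherwise $R$ is finite and $J'$ is the only infinite component of its complement. Then $b(J')$ contains the site that follows the last site of $R$ on $\{y+ne_1:n\ge0\}$, which contradicts the choice of $x$.

\subsection*{Step 5: counting}
Let $D(w)=k$. Take a spanning tree of bonds in each component of $\cB$, and extend these trees to a spanning forest of the graph of Step 4. The forest has one or two trees, which we root at endpoints of $w$. By Lemma \ref{l:comp}, it uses at most $2+k/(8d-12)$ links.

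The defects, and hence $w$, can be recovered from the following data:
\begin{itemize}
\item the position of $w_L$, with at most $(2L+1)^d$ choices;
\item the shape of the forest, the nature (bond or link) of each of its edges, the displacement along each bond, the direction of each link, and the restriction of $E$ to the cell of each vertex, with at most $C_1^m$ choices altogether;
\item the lengths of the links of the forest.
\end{itemize}
We sum over these lengths using \eqref{e:links} and the bound $\sum_{r\ge1}\exp(-(r/\ell)^\theta/90)\le C\ell$. Since $m\le5^d(k+2)$ and $k\ge1$, this gives
\[
\sum_{w\in\Omega_L:\,D(w)=k}e^{-\lambda\Pi(w)}\le(2L+1)^d\,\ell^2\,\big(C_2\,\ell^{1/(8d-12)}\big)^k.
\]
By Lemma \ref{l:iso} we may assume $k\ge2d(L^\alpha-1)$. Then $(2L+1)^d\ell^2\le e^k$ for large $L$, and Proposition \ref{p:area} follows.\qed

\section{Proof of Theorem \ref{t:2}}\label{s:p2}

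The upper bound in \eqref{e:crit} was proven above. For the other statements we perturb the serpentine of $\{1,\dots,N\}^d$, where $N\ge9$ is an odd multiple of $3$. It goes from $(1,\dots,1)$ to $(N,\dots,N)$.

In each plane parallel to $e_1,e_2$, group the rows into consecutive triples. There are $N^{d-1}/3$ triples. Up to reflection and time reversal, the serpentine crosses a triple by going right along the bottom row, left along the middle row, and right along the top row. Choose an even number of columns $a_1<b_1<\dots<a_k<b_k$ in $\{2,4,\dots,N-3\}$. For each $j$, \emph{flip} two unit squares, that is, take the symmetric difference of $E$ with their boundaries. The first lies between the bottom and middle rows, at columns $a_j,a_j+1$. The second lies between the middle and top rows, at columns $b_j,b_j+1$.

The result is again one path covering the triple, with the same ends. To see this, put $b_0=0$. For $j=1,\dots,k$, the path follows
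\begin{itemize}
\item the bottom row to column $a_j$, then the middle row back to $b_{j-1}+1$;
\item the top row to column $b_j$, then the middle row back to $a_j+1$, where it steps down.
\end{itemize}
Finally it follows the bottom row to $N$, the middle row back to $b_k+1$, and the top row to $N$.

We make such choices in all triples of $M$ copies of the cube, translated by successive multiples of $(N,\dots,N)$, and join consecutive copies by the steps $e_1,\dots,e_d$. The boundary of a unit square has $8d-12$ defects. With $f$ flips in total, Lemma \ref{l:serp} therefore gives
\[
D\le CMN^{d-1}+(8d-12)f.
\]
Two visited sites on a common lattice line are at distance at most $N+1$. For given $k$, only the last $k$ steps of a stretch can contribute to the $k$-th term of \eqref{e:Pi}. So each stretch contributes at most $G=\sum_{k\le N+1}k^{1-s}$ to $\Pi$. There are at most $|\cB|\le5^d(D+2)$ stretches. Hence
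\[
\tfrac\beta2D+\lambda\Pi\le C_1(\beta+\lambda G)MN^{d-1}+f\log(1/\eta),\qquad \eta:=e^{-(4d-6)\beta-C_1\lambda G}.
\]
In one triple, the sum of $\eta^{2k}$ over all choices is at least $\frac12(1+\eta)^{(N-3)/2}$. Any length $L$ can be reached by appending a number of steps $e_1$ that is bounded in terms of $N$, which costs a bounded factor. Letting $M\to\infty$, we get
\[
\underline F(\beta)-(d-1)\beta\ge\frac{N^{d-1}}{N^d+d-1}\Big[\frac{N-3}6\log(1+\eta)-\frac{\log2}3-C_1(\beta+\lambda G)\Big].
\]
The right side is positive as soon as
\begin{equation}\label{e:cond}
N\eta\ge C_2(1+\beta+\lambda G).
\end{equation}

Under the assumptions of (2), $\lambda G$ is bounded in $N$, so \eqref{e:cond} holds for large $N$. For (1) we may assume $\lambda\le1$, since otherwise $\ell\le2$ and the lower bound is trivial. Choose $N\in[9\ell,15\ell]$. Then $\lambda G\le C\lambda\ell^{2-s}\le4C$. Thus \eqref{e:cond} holds whenever $\ell e^{-(4d-6)\beta}\ge C(1+\beta)$ with $C$ large enough, and this gives the lower bound in \eqref{e:crit}.\qed

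\section{Proof of Theorem \ref{t:3}}\label{s:p3}

Lemma \ref{l:serp} with $N=\lceil(L+1)^{1/d}\rceil$ gives $\widetilde Z_L\ge\exp(-(d\beta+o(1))L^\alpha)$. Proposition \ref{p:area} and Lemma \ref{l:iso} give
\[
\widetilde Z_L\le\sum_{k\ge2d(L^\alpha-1)}e^{-(\beta-\beta_*)k/2}.
\]
This proves (1). The same two bounds show that
\begin{equation}\label{e:Dtyp}
P_L(D\le xL^\alpha)\to1\qquad\text{for every }x>\frac{2d\beta}{\beta-\beta_*}.
\end{equation}

For (2), fix such an $x$ and suppose $D\le xL^\alpha$. Tile $\Z^d$ by cubes $Q$ of side $N=\lceil L^{1/d}\rceil$. By averaging over translations, we may assume that at most $d(L+1)/N$ lattice edges with both ends in $V$ join different cubes. By \eqref{e:LW} and Lemma \ref{l:iso},
\[
\sum_Q|V\cap Q|^\alpha\le\frac1{2d}\sum_Q|\partial(V\cap Q)|\le CxL^\alpha.
\]
The cubes with $|V\cap Q|\le\gamma L$ thus contain at most $Cx\gamma^{1/d}L$ sites of $V$ in total. There are at most $2/\gamma$ other cubes. Taking $\gamma$ small proves (2).

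For (3), we may assume by \eqref{e:Dtyp} that $D\le2d(1+3\tau)L^\alpha$. We use the quantitative anisotropic isoperimetric inequality of Figalli, Maggi and Pratelli \cite[Theorem 1.1]{FMP}, with a cube as Wulff shape. Applied to $V+[0,1]^d$, it gives a cube $Q\subset\mathbb R^d$ of volume $|V|$ such that
\[
\operatorname{Vol}\big((V+[0,1]^d)\triangle Q\big)\le C|V|\Big(\frac{|\partial V|}{2d|V|^\alpha}-1\Big)^{1/2}.
\]
With Lemma \ref{l:iso}, this proves the first assertion.

For the second assertion, let $T_i$ be the set of sites of type $i$ and let $T=T_1\cup\dots\cup T_d$. By Lemma \ref{l:bad}, $|T|=L-o(L)$. Consider a line parallel to $e_j$ that meets exactly $t\ge1$ of the sets $T_1,\dots,T_d$. We claim that it touches at least $t+1$ of the $j$-ladders, minus the number of endpoints on the line.

Indeed, each $T_i$ with $i\ne j$ that it meets provides two ladders parallel to $e_i$, one on each side of the line. This suffices unless the line meets $T_j$, say at $y$, and $t\le2$. In that case no $j$-ladder touches $y$, and the two ends of the stretch through $y$ provide one ladder before $y$ and one after $y$, unless they are endpoints. This settles $t=1$. If $t=2$, the two ladders at a site of the other type are both before $y$ or both after $y$, so we obtain a third one.

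Each $j$-ladder touches exactly two lines. Summing over lines and over $j$, and using \eqref{e:lad} and \eqref{e:LW},
\[
D+2d\ge\sum_j\Big(|\pi_jT|+\sum_{i\ge1}|\pi_jT_i|\Big)\ge d|T|^\alpha+d\sum_{i\ge1}|T_i|^\alpha.
\]
Hence $|T|\,(\max_{i\ge1}|T_i|)^{-1/d}\le\sum_{i\ge1}|T_i|^\alpha\le(1+6\tau+o(1))L^\alpha$. For large $L$, some $i\ge1$ satisfies $|T_i|\ge(1+7\tau)^{-d}L\ge(1-7d\tau)L$. Each site of $T_i$ is reached by a step parallel to $e_i$.\qed

\section{Proof of Theorem \ref{t:4}}\label{s:p4}

\begin{proposition}\label{p:turns}
Let $s\in[0,1)$ and $A,\varepsilon>0$. For all large $N$, a self-avoiding path with $\Pi\le AN^d$ has at most $\varepsilon N^d$ turns in any cube of side $N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:4}]
If $\lambda=\infty$ we may take $s=0$. There is a $\gamma>0$ such that $\widetilde Z_L\ge e^{3\gamma L}$ for large $L$. For $A$ large, the paths with $\Pi>AL$ contribute at most $(2d)^Le^{-\lambda AL}\le1$ to \eqref{e:Zt}. For $\varepsilon\in(0,\gamma)$ small and $L$ large, the number of paths with at most $2\varepsilon L$ turns is at most
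\[
2d\sum_{j\le2\varepsilon L}\binom Lj(2d)^j\le e^{\gamma L}.
\]
These two families have total probability at most $2e^{-2\gamma L}\le e^{-\varepsilon L}$. For any other path, Proposition \ref{p:turns} shows that $K$ cubes of side $\lceil L^{1/d}\rceil$ cover at most $\varepsilon L$ turns when $L$ is large. Such a path is not $(K,\varepsilon)$-compact.
\end{proof}

We now prove Proposition \ref{p:turns} by contradiction.

\subsection*{Step 1: a stationary limit}
Take counterexamples with $N\to\infty$. For each one, record the oriented steps $x\to y$ and the relation $x\prec y$, meaning that both sites are visited and $x$ comes first. Move the origin to a uniform site of the cube. These data live in a compact product space, so a subsequence converges in law to a translation invariant configuration.

In the limit, almost surely, $\prec$ totally orders the occupied sites. Each occupied site has one incoming and one outgoing step, and $x\to y$ implies that $y$ is the immediate successor of $x$. The steps therefore form bi-infinite paths, which we call \emph{strands}. The origin is a turn with positive probability. For a step $x\to x+e$, put
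\[
p(x)=\sum_{k\ge1}k^{-s}\,\ind\{x+(k+1)e\prec x\},
\]
and put $p(x)=0$ at unoccupied sites. By lower semicontinuity, $\mathbb E\,p(0)\le A$.

There is a set of $n\ge2$ axes such that, with positive probability, the origin lies on a strand using exactly these axes. We identify the sublattice they span with $\Z^n$, and keep only the strands in $\Z^n$ that use all $n$ axes. The new configuration is stationary on $\Z^n$, and the properties of $\prec$ and $p$ persist. Call an occupied site \emph{rich} if the $q$ steps before it and the $q$ steps after it together use all $n$ axes. We fix $q$ so that the origin is rich with probability $\rho>0$.

\subsection*{Step 2: few lines are being filled at any given time}
Let $R$ be a large integer. Let $\psi$ vanish outside $[0,3R]$, equal $1$ on $[R,2R]$, and be affine on $[0,R]$ and on $[2R,3R]$. Put $\varphi(x)=\prod_{i\le n}\psi(x_i)$ and $Q=[R,2R]^n$.

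Consider an oriented lattice line meeting $[0,3R]^n$. Its \emph{steps} are the steps that lie on it, inside this cube, and have its orientation. Let $a,c,b$ be their numbers in the first, middle and last third of the line. We order steps by applying $\prec$ to their starting sites. Let $v$ be the number of pairs of steps of the line in which the one in front is earlier. Then $v\le(3R)^s\sum_xp(x)$, where $x$ runs over $3R$ sites. So $\mathbb E\,v\le A(3R)^{1+s}$, and $\mathbb E\sqrt v=o(R)$ because $s<1$. By the mean ergodic theorem along the line, $\mathbb E|a-c|$ and $\mathbb E|b-c|$ are $o(R)$ as well. Setting
\[
u=|a-c|+|b-c|+2\sqrt v,\qquad \Delta=R+\sum_{\text{oriented lines}}u,
\]
we conclude that $\mathbb E\Delta=o(R^n)$.

Let $U$ be any initial segment for $\prec$. Let $a',c',b'$ count the steps of the line that start in $U$, in each third. We claim that
\begin{equation}\label{e:flux}
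\sum_{\text{oriented lines meeting }Q}\min(c',c-c')\le\Delta.
\end{equation}
At most one step goes from $U$ to its complement, and none goes the other way. By telescoping along strands,
\[
\sum_{x\to y,\ x\in U}\big(\varphi(y)-\varphi(x)\big)\le1.
\]
Grouped by oriented lines, this reads $\sum\omega\,(a'-b')\le R$. Here $\omega\in[0,1]$ is the product of the transverse factors of $\varphi$, and it equals $1$ for the lines meeting $Q$. So \eqref{e:flux} follows once we check that, on each line,
\begin{equation}\label{e:line}
a'-b'\ge\min(c',c-c')-u.
\end{equation}
Each of the products $(a-a')c'$, $(c-c')b'$ and $(a-a')b'$ is at most $v$. If $\min(c',c-c')>\sqrt v$, then $a-a'$ and $b'$ are both at most $\sqrt v$, so $a'-b'\ge a-2\sqrt v\ge c-u$. Otherwise we use that one of $a-a'$ and $b'$ is at most $\sqrt v$, which gives $a'-b'\ge-|a-b|-\sqrt v\ge\sqrt v-u$. In both cases \eqref{e:line} holds.

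\subsection*{Step 3: conclusion}
Fix an integer $M$. For large $R$, with probability at least $\rho/3$ there are at least $\rho R^n/2$ rich sites in $[R+q,2R-q]^n$. By Markov's inequality we may choose such a realization with $\Delta=o(R^n)$.

Choose $M-1$ initial segments that cut the occupied sites into $M$ classes, each containing at least $\rho R^n/(3M)$ of these rich sites. A step receives the class of its starting site. An oriented line that has steps in $Q$ receives the class of a median of these steps for $\prec$. A step in $Q$ is a \emph{misfit} if its class differs from that of its line. The number of misfits on a line is at most the sum of $\min(c',c-c')$ over the $M-1$ initial segments. By \eqref{e:flux}, there are at most $M\Delta$ misfits.

Discard a rich site if one of the $2q$ steps around it is a misfit or belongs to another class. This removes at most $2qM(\Delta+1)=o(R^n)$ sites. So the set $X_h$ of remaining rich sites of class $h$ has $|X_h|\ge\rho R^n/(4M)$. For each axis, every site of $X_h$ is within distance $q$ of an oriented line of class $h$ parallel to that axis. There are $2n(R+1)^{n-1}$ oriented lines meeting $Q$, and each has at most one class. With \eqref{e:LW} in dimension $n$, we obtain
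\[
Mn\Big(\frac{\rho R^n}{4M}\Big)^{(n-1)/n}\le\sum_{h=1}^M\sum_{i=1}^n|\pi_iX_h|\le2n(R+1)^{n-1}(2q+1)^{n-1}.
\]
Letting $R\to\infty$ gives $M^{1/n}(\rho/4)^{(n-1)/n}\le2(2q+1)^{n-1}$. This is false for large $M$, and Proposition \ref{p:turns} is proven.\qed

\end{document}
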